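\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Spitzer's formula for curved boundaries and its correction]
{Crossing of a curved boundary by a random walk: sharp tests for Spitzer's formula and the correction beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_g$ be the first time at which a random walk $S_n$ falls below $-g(n)$, where $g$ is increasing. We obtain exact asymptotics of $\pr(T_g>n)$ for boundaries which change the order of this probability. Under Spitzer's condition alone we give a series test, with the best possible exponent, for the relation
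$\pr(T_g>n)\sim V(g)\pr(T_0>n)\exp\{\sum_{k\le n}k^{-1}\pr(-g(k)\le S_k<0)\}$.
If $S_n/c(n)$ converges to a stable law of index $\alpha>1$ and $g=o(c)$, then this relation holds if and only if $\sum g^2(n)/(nc^2(n))<\infty$. We also find the correction which appears when this series diverges.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ random variables, $S_0=0$ and $S_n=X_1+\dots+X_n$. For a nonnegative, weakly increasing function $g$ put
$$
T_g:=\min\{n\ge1:S_n<-g(n)\}.
$$
We set $g(n)=0$ for $n\le0$ and write $T_0$ when $g\equiv0$. Throughout the paper we assume Spitzer's condition
\begin{equation}\label{spitzer}
\pr(S_n\ge0)\to\rho\in(0,1).
\end{equation}
Then $\pr(T_0>n)$ is regularly varying of index $\rho-1$, as one sees from Spitzer's identity
\begin{equation}\label{identity}
\sum_{n\ge0}z^n\pr(T_0>n)=\exp\Big\{\sum_{n\ge1}\frac{z^n}{n}\pr(S_n\ge0)\Big\}.
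\end{equation}

Earlier work deals mostly with boundaries for which
\begin{equation}\label{old}
\pr(T_g>n)\sim V(g)\pr(T_0>n),\qquad V(g)\in(0,\infty).
\end{equation}
The integral test for the Brownian analogue of \eqref{old} is due to Novikov \cite{N} and Uchiyama \cite{U}. Greenwood and Novikov \cite{GN} proved \eqref{old} for concave $g$ with $\e g(T_0)<\infty$. Denisov and Wachtel \cite[Theorem 1]{DW} proved it when $h(g(\cdot))$ is subadditive and $\e h(g(T_0))<\infty$, where $h$ is the renewal function of the strict descending ladder heights.

We call the walk \emph{asymptotically stable} if $S_n/c(n)$ converges weakly to a strictly stable law of index $\alpha$ which charges both half-lines. Here $c$ is increasing and regularly varying of index $1/\alpha$. For such walks and $g=o(c)$, Denisov, Sakhanenko and Wachtel \cite{DSW19} showed that $\pr(T_g>n)/\pr(T_0>n)$ is slowly varying; see \cite{DSW18} for finite variance. Under an additional local bound on $h$ they showed that \eqref{old} is equivalent to $\sum g(n)/(nc(n))<\infty$. Their slowly varying function is itself an expectation over the event $\{T_g>n\}$, and its rate of growth is left open.

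Our purpose is to find this factor. Set
$$
\Delta_n:=\pr(-g(n)\le S_n<0),\qquad\Lambda(n):=\sum_{k\le n}\frac{\Delta_k}{k}.
$$
For linear $g$ one can apply \eqref{identity} to $S_n+g(n)$. This suggests the relation
\begin{equation}\label{SF}
\pr(T_g>n)\sim V(g)\,e^{\Lambda(n)}\,\pr(T_0>n),\qquad V(g)\in(0,\infty),
\end{equation}
which we call \emph{Spitzer's formula} for $g$. Define $m(0):=1$ and
$$
m(x):=1/\e\min\{1,X^2/x^2\},\qquad x>0.
$$

\begin{theorem}\label{T1}
Assume \eqref{spitzer} and let $g$ be increasing. Each of the following conditions implies \eqref{SF}:
\begin{itemize}
\item[(a)] $\Lambda(\infty)<\infty$;
\item[(b)] $\sum_n n^{-1}\big(m(g(n))/n\big)^{3/4}<\infty$;
\item[(c)] $g$ is subadditive and $\sum_n n^{-1}\big(m(g(n))/n\big)<\infty$.
\end{itemize}
\end{theorem}

The condition $\e h(g(T_0))<\infty$ implies (a), see Remark~\ref{R}. So Theorem 1 of \cite{DW} holds without subadditivity. The main content of Theorem~\ref{T1} is in (b) and (c), where $\Lambda$ may be unbounded. In that range subadditivity does make a difference.

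\begin{theorem}\label{T2}
The exponent $3/4$ is optimal. There are a walk satisfying \eqref{spitzer} and an increasing $g$ such that $\sum_n n^{-1}(m(g(n))/n)^{p}<\infty$ for every $p>3/4$, but $\pr(T_g>n)=o(e^{\Lambda(n)}\pr(T_0>n))$.
\end{theorem}

For asymptotically stable walks with $\alpha>1$ we can say exactly when \eqref{SF} holds, and what replaces it. Let $\xi,\xi'$ be independent copies of $-S_k$ and $-S_j$, and put
\begin{align*}
\Phi(k,j):={}&\pr\big(\xi\le g(k),\ \xi'\le g(j),\ \xi+\xi'>g(k+j)\big)\\
&+\pr\big(\xi>g(k),\ \xi'>g(j),\ \xi+\xi'\le g(k+j)\big).
\end{align*}
This probability vanishes for linear $g$. Define
$$
D(n):=\frac12\sum_{k,j\ge1,\ k+j\le n}\frac{\Phi(k,j)}{kj},\qquad
\Theta_p(n):=\sum_{k\le n}\frac1k\Big(\frac{g(k)}{c(k)}\Big)^p .
$$

\begin{theorem}\label{T3}
Let the walk be asymptotically stable with $1<\alpha\le2$, and let $g=o(c)$ be increasing.
\begin{itemize}
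\item[(i)] Spitzer's formula \eqref{SF} holds if and only if $\Theta_2(\infty)<\infty$.
\item[(ii)] If $\Theta_p(\infty)<\infty$ for some $p<1+\alpha$, then, with some $V(g)\in(0,\infty)$,
$$
\pr(T_g>n)\sim V(g)\,e^{\Lambda(n)-D(n)}\,\pr(T_0>n).
$$
\item[(iii)] If $\Theta_2(\infty)=\infty$, then $D(n)\asymp\Theta_2(n)$ and
$$
\log\frac{\pr(T_g>n)}{\pr(T_0>n)}=\Lambda(n)-(1+o(1))D(n).
$$
\end{itemize}
\end{theorem}

For centred walks with finite variance $m(x)\asymp1+x^2$. Hence the exponent in Theorem~\ref{T1}(c) is also optimal. In the following example both \eqref{old} and \eqref{SF} fail.

\begin{corollary}\label{C}
Let $\e X=0$, $\e X^2=1$, $\e|X|^3<\infty$ and $b>0$. Let $g(n)=b\sqrt{n/\log n}$ for $n\ge3$ and $g(1)=g(2)=g(3)$. Then, for some $C\in(0,\infty)$,
$$
\pr(T_g>n)\sim Cn^{-1/2}(\log n)^{-(1-\log2)b^2/\pi}\exp\big\{b\sqrt{(2/\pi)\log n}\big\}.
$$
\end{corollary}

The first-order estimates work for every index. Let $f_0>0$ be the density of the limiting stable law at zero.

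\begin{proposition}\label{P}
Let the walk be asymptotically stable and let $g=o(c)$ be increasing. If $\Theta_1(\infty)=\infty$, then $\log(\pr(T_g>n)/\pr(T_0>n))\sim f_0\Theta_1(n)$. If $\alpha\le1$ and $\Theta_p(\infty)<\infty$ for some $p<1+\alpha$, then \eqref{SF} holds.
\end{proposition}

We do not obtain a necessary and sufficient condition for $\alpha\le1$. The test in Theorem~\ref{T3}(i) does not extend to $\alpha=1$, because \eqref{SF} holds for $g(n)=n$ when $c(n)\sim n\log\log n$. If $\Theta_p(\infty)=\infty$ for all $p<1+\alpha$, our results are only logarithmic.

As in \cite{DW}, we look at the walk at its descending ladder epochs. Our basic identity \eqref{mark} is a curved-boundary version of the recursion used by Vatutin and Wachtel \cite{VW}. The upper bound in Lemma~\ref{L.cycle} extends to all boundaries a bound which, for superadditive $g$, follows from the factorisation of Mogulskii and Pecherskii \cite{MP}. Its proof uses Lazard's elimination method, see \cite[Ch.~5]{L}. We use the theorems of Karamata and Potter \cite[Ch.~1]{BGT} freely. Constants $C,c_0>0$ may depend on the walk and on $g$, and may change from line to line.

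\section{Proof of Theorem \ref{T1}}

\subsection{An upper bound}
Let $E_n$ be the event that, for at least one cyclic shift of $(X_1,\dots,X_n)$, the $k$th partial sum is at least $-g(k)$ for all $k\le n$. Put
$$
\Xi_n:=\pr(S_n\ge-g(n))-\pr(E_n)\ge0 .
$$

\begin{lemma}\label{L.cycle}
For $0\le z<1$ we have $\sum_{n\ge0}z^n\pr(T_g>n)\le\exp\{\sum_{n\ge1}z^n\pr(E_n)/n\}$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a set of words with distinct letters from a finite alphabet, closed under taking prefixes. Call a cycle good if one of its rotations lies in $\mathcal L$. We claim that the number of words in $\mathcal L$ which use every letter is at most the number of permutations of the alphabet with only good cycles.

For one letter this is clear. We use induction and fix a letter $y$.

Suppose $y\notin\mathcal L$. Then no word begins with $y$, so $y$ is preceded by some letter $v$. For fixed $v$ treat $vy$ as a single letter. The words whose expansion lies in $\mathcal L$ form a prefix-closed set. By induction, the words containing $vy$ are at most as many as the permutations with good cycles which send $v$ to $y$. Now sum over $v$.

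Suppose $y\in\mathcal L$. In the same way, the words containing $yv$ are at most as many as the permutations with good cycles which send $y$ to $v$. The remaining words end in $y$. Deleting this letter and using induction, we bound their number by that of the permutations with good cycles which fix $y$. This proves the claim.

Apply the claim to the words $i_1\dots i_l$ over $\{1,\dots,n\}$ with $X_{i_1}+\dots+X_{i_k}\ge-g(k)$ for all $k\le l$. Taking expectations, we get
$$
n!\,\pr(T_g>n)\le\sum_{\pi}\prod_{\text{cycles }\gamma\text{ of }\pi}\pr(E_{|\gamma|}).
$$
The exponential formula for permutations completes the proof.
\end{proof}

\subsection{Ladder paths}
Let $F$ be the law of $(T_0,-S_{T_0})$. A \emph{path} is a finite sequence of steps $(\tau_i,\chi_i)$, weighted by the product of copies of $F$. Its \emph{vertices} are the partial sums of the steps. The coordinates of the last vertex are its \emph{duration} and \emph{height}. For a measure $\nu$ on $\mathbb Z_+\times[0,\infty)$ we write $\nu_n$ for its section at time $n$ and $|\nu_n|$ for the mass of this section.

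Let $B_n(dx):=\pr(-S_n\in dx)$ on $(0,\infty)$, and write $B_n(x):=\pr(-x\le S_n<0)$. The Baxter--Spitzer identity \cite[Ch.~XVIII.3]{F} states that
$$
-\log\big(1-\e[z^{T_0}e^{\lambda S_{T_0}}]\big)=\sum_{n\ge1}\frac{z^n}{n}\e[e^{\lambda S_n};S_n<0].
$$
Differentiating in $z$, we obtain the following rule.
\begin{equation}\label{BS}
\text{If every nonempty path is counted $\tau_1$ times, its last vertex has measure $B$.}
\end{equation}

Let $f$ be increasing and real valued. A path is \emph{$f$-admissible} if $x\le f(n)$ at all of its vertices $(n,x)$ other than the origin. Let $w^f$ be the measure of the last vertex of admissible paths, the empty path included. Let $b_n(f)$ be the mass, with weight $\tau_1$, of the paths of duration $n$ and height at most $f(n)$ which are not admissible. Put $f^{k,y}(j):=f(k+j)-y$.

Count an admissible path $n=\sum\tau_i$ times, and in the $i$th term cut it before the $i$th step. By \eqref{BS},
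\begin{equation}\label{mark}
n|w_n^f|=\sum_{0\le k<n}\int w_k^f(dy)\big[B_{n-k}(f(n)-y)-b_{n-k}(f^{k,y})\big].
\end{equation}
Set $w:=w^g$, $M:=w*B$ and
$$
r_n:=\sum_{0\le k<n}\int w_k(dy)\,b_{n-k}(g^{k,y}).
$$
The measure $M$ counts paths with a distinguished step, weighted by the duration of this step, whose part before this step is $g$-admissible. Admissible paths contribute $nw_n$ to $M_n$, and the others contribute $r_n$ to $M_n([0,g(n)])$. Thus
\begin{equation}\label{wM}
nw_n\le M_n,\qquad M_n([0,g(n)])-n|w_n|=r_n .
\end{equation}
Cutting the latter paths at their last vertex $(k,x)$ with $x>g(k)$, we get
\begin{equation}\label{last}
r_n=\sum_{k+j=n}\int_{x>g(k)}M_k(dx)\,v_j(k,x),\qquad v_j(k,x):=\big|w_j^{g^{k,x}}\big|.
\end{equation}
In sums over $k+j=n$ both indices are positive.

Put $W(t):=\sum_{n\le t}|w_n|$ and $\W(z):=\sum_n|w_n|z^n$. Since $g$ increases, $T_g>n$ means that the ladder path of the walk up to time $n$ is admissible. Hence
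$$
\sum_nz^n\pr(T_g>n)=\W(z)\sum_nz^n\pr(T_0>n).
$$
By Lemma~\ref{L.cycle} and \eqref{identity},
\begin{equation}\label{upper}
\W(z)\le\exp\Big\{\sum_{n\ge1}\frac{z^n}{n}(\Delta_n-\Xi_n)\Big\}.
\end{equation}
If $W$ is slowly varying, then the Tauberian theorem for monotone sequences \cite[Ch.~XIII.5]{F} gives
\begin{equation}\label{tauber}
\pr(T_g>n)/\pr(T_0>n)\sim\W(e^{-1/n})\sim W(n).
\end{equation}
Under (a), \eqref{upper} yields $W(\infty)<\infty$, and this case is proved.

\begin{remark}\label{R}
By \eqref{BS} and regular variation, for large $N$,
$$
\sum_{N<n\le2N}\frac{\Delta_n}{n}\le\frac{h(g(2N))}{N}\e[T_0;T_0\le2N]\le Ch(g(2N))\pr(2N<T_0\le4N).
$$
Summing over dyadic $N$, we see that $\e h(g(T_0))<\infty$ implies (a).
\hfill$\diamond$
\end{remark}

\subsection{Derivation of the asymptotics}
Let $Q_n(x):=\sup_y\pr(y\le S_n\le y+x)$. In this subsection and the next we assume that
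\begin{equation}\label{H}
Q_n(x)\le\frac{\ell(x)}{a(n)}\quad(x\ge0,\ n\ge1),\qquad\theta_n:=\frac{\ell(g(n))}{a(n)}\to0 .
\end{equation}
Here $\ell$ and $a$ are positive and increasing, and $a$ is regularly varying of positive index. Put
$$
\Gamma_n:=\frac1n\sum_{j\le n}\min\Big\{1,\frac{\ell(g(n))}{a(j)}\Big\}.
$$
Then $\Gamma_n\to0$ and $\theta_n\le C\Gamma_n$. Also $\theta_k\le C\theta_n$ and $\Gamma_k\le C\Gamma_n$ for $n/4\le k\le n$. Define
\begin{gather*}
s_n:=\sum_{k+j=n}\int w_k(dy)\big[B_j(g(n)-y)-B_j(g(j))\big],\\
I_n:=\int_0^1\frac{t^{n-1}dt}{\W(t)},\qquad K_N:=\sum_{n\le N}(s_n-r_n)I_n .
\end{gather*}

\begin{lemma}\label{L.main}
Assume \eqref{H}. Then $W$ is slowly varying,
\begin{equation}\label{wn}
|w_n|\le CW(n)\theta_n/n,\qquad I_n\le C/(nW(n)),
\end{equation}
and
\begin{equation}\label{repr}
\log\frac{\pr(T_g>N)}{\pr(T_0>N)}=\Lambda(N)+K_N+o(1).
\end{equation}
Moreover,
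\begin{equation}\label{Kbounds}
-C\sum_{n\le N}\Big(\frac{\theta_n\Gamma_n}{n}+\frac{r_n}{nW(n)}\Big)\le K_N\le-\frac1e\sum_{n\le N}\frac{\Xi_n}{n}+o(1).
\end{equation}
If the series on the left converges, then \eqref{SF} holds.
\end{lemma}

\begin{proof}
Splitting the sum at $k=n/2$, we get from \eqref{mark}
\begin{equation}\label{crude}
n|w_n|\le\sum_{k<n}|w_k|B_{n-k}(g(n))\le CW(n)\theta_n+n\Gamma_n\max_{n/2<k<n}|w_k| .
\end{equation}
So $x_n:=n|w_n|/(W(n)\theta_n)$ satisfies $x_n\le C+C\Gamma_n\max_{k<n}x_k$, and is therefore bounded. It follows that $W(2n)/W(n)\to1$. Next,
\begin{equation}\label{In}
nI_n=\int_0^\infty\frac{e^{-s}ds}{\W(e^{-s/n})},\qquad\W(e^{-s/n})\ge\frac{W(n/s)}{e}\ge\frac{c_0W(n)}{1+s}.
\end{equation}
This proves \eqref{wn}. Now \eqref{crude} also gives $|s_n|+r_n\le CW(n)\theta_n$.

Identity \eqref{mark} says that $n|w_n|=\sum_{k<n}|w_k|\Delta_{n-k}+s_n-r_n$. Passing to generating functions, dividing by $z\W(z)$ and integrating, we obtain
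$$
\log\W(z)=\sum_n\frac{\Delta_n}{n}z^n+\sum_n(s_n-r_n)I_n(z),\qquad I_n(z):=\int_0^z\frac{t^{n-1}dt}{\W(t)}.
$$
Take $z=e^{-1/N}$. The first sum is $\Lambda(N)+o(1)$, since $\Delta_n\to0$. For $n\le N$ we have $0\le I_n-I_n(z)\le C/(NW(N))$. For $n>N$ we have
$$
I_n(z)\le z^{\lfloor n/2\rfloor}I_{\lceil n/2\rceil}\le Ce^{-n/2N}/(nW(n)).
$$
As $\theta_n\to0$, the second sum is $K_N+o(1)$. Now \eqref{tauber} gives \eqref{repr}, and \eqref{upper} gives the upper bound in \eqref{Kbounds}.

Since $g$ increases, $s_n\ge-s_n^-$, where
$$
s_n^-:=\sum_{k+j=n}|w_k|Q_j(g(k))\le CW(n)\Big(\theta_n\Gamma_n+\sum_{k\le n/2}\frac{\theta_k^2a(k)}{ka(n)}\Big).
$$
Using $\sum_{n\ge k}1/(na(n))\le C/a(k)$, we get $\sum_{n\le N}s_n^-I_n\le C\sum_{n\le N}\theta_n\Gamma_n/n$. This proves the lower bound.

Finally, $K_N+\sum_{n\le N}(s_n^-+r_n)I_n$ increases in $N$. If the series in \eqref{Kbounds} converges, this sequence is bounded. Hence $K_N$ has a finite limit.
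\end{proof}

\subsection{Paths which cross the boundary and return}

\begin{lemma}\label{L.bad}
If $f$ is increasing and $f(n)\le G$, then
\begin{align*}
b_n(f)\le{}&\frac4n\sum_{k\le n/2}B_k(G)B_{n-k}(G)\\
&+\sum_{j<n/2}\frac2j\,\pr\big(f(n-2j)<-S_{n-j}\le f(n)\big)B_j\big(f(n)-f(n-2j)\big).
\end{align*}
\end{lemma}

\begin{proof}
Take a path counted in $b_n(f)$. Let $t<n$ be the time of its first vertex above $f$. Choose uniformly one of the $\lceil(n-t)/2\rceil$ units of time which follow $t$. Cut the path at the beginning $(n-j,x)$ of the step containing this unit. Then $(n-t)/2<j\le n-t$. So each unit has probability at most $2/j$, and $x>f(t)\ge f(n-2j)$ if $j<n/2$.

The number of units leading to a given cut is at most the duration of the step after the cut. By \eqref{BS}, the first piece therefore contributes at most $B_{n-j}(dx)$, and the second at most $B_j(f(n)-x)$.
\end{proof}

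For given $N$ and $G$ define
$$
\beta(N,G):=\sup_f\sum_{N/2<n\le2N}b_n(f),\qquad
\Sigma(k):=\sup_f\sum_{N/4\le n\le2N}\pr\big(f(n)<-S_n\le f(n+k)\big).
$$
Both suprema are over increasing $f$ with values in $[0,G]$. The function $\Sigma$ is increasing and subadditive, so Lemma~\ref{L.bad} gives
\begin{equation}\label{beta}
\beta(N,G)\le CQ_{\lceil N/4\rceil}(G)\sum_{k\le N}Q_k(G)+4\sum_{j\le N}\frac{Q_j(G)}{j}\Sigma(j).
\end{equation}
Note that $b_n(f)=b_n(f^+)$. In the definition of $r_n$ use $\beta$ for $k\le N/2$. For $k>N/2$ use \eqref{wn} and $b_j(g^{k,y})\le B_j(g(2N))$. This gives
\begin{equation}\label{rblock}
\sum_{N<n\le2N}r_n\le CW(N)\big(N\theta_{2N}\Gamma_{2N}+\beta(N,g(2N))\big).
\end{equation}

\subsection{Time spent in a thin strip}
Let $\widetilde X$ be the symmetrisation of $X$. Esseen's inequality \cite[Ch.~III]{P} states that $Q_n(x)\le C(n\e\min\{1,\widetilde X^2/x^2\})^{-1/2}$. Since $X$ is nondegenerate, the symmetrisation inequality turns this into
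\begin{equation}\label{esseen}
Q_n(x)\le C\sqrt{m(x)/n},\qquad x\ge0 .
\end{equation}

\begin{lemma}\label{L.strip}
Let $G>0$, $m:=m(G)$ and $N\ge16m$. Then
$$
\beta(N,G)\le C\big(m^{3/4}N^{1/4}+\sqrt N\log N\big).
$$
\end{lemma}

\begin{proof}
Put $\delta:=\frac12\inf_n\min\{\pr(S_n\ge0),\pr(S_n<0)\}$, which is positive by \eqref{spitzer}. Let $x_s:=G\sqrt{s/N}$, and let $\sigma$ be the least integer $s\ge1$ with $s>\delta m(x_s)$. Then $\sigma\le\delta m+1$ and $x_\sigma\le G$.

By \eqref{esseen}, $\Sigma(k)\le C\sqrt{Nm}$. Moreover, $Q_n(y)\le(1+y/x_\sigma)Q_n(x_\sigma)$, $m(x_\sigma)<\sigma/\delta$ and $\sum_n(f(n+k)-f(n))\le kG$. Hence $\Sigma(k)\le C(\sqrt{N\sigma}+k)$. Combining the two bounds, we get
\begin{equation}\label{stripA}
\Sigma(k)\le C\sqrt{N\sigma}+C\min\{k,\sqrt{Nm}\}.
\end{equation}
We next show that
\begin{equation}\label{stripB}
\Sigma(s)\le C\sqrt{ms},\qquad1\le s<\sigma .
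\end{equation}
Put $x:=x_s$ and $\bar x:=\e[X;|X|\le x]$. By truncation and Chebyshev's inequality,
$$
\pr(|S_s-s\bar x|>x)\le s/m(x)\le\delta .
$$
Since $\pr(S_s<0)\ge2\delta$, this forces $s\bar x<x$. Since $\pr(S_s\ge0)\ge2\delta$, we conclude that $\pi:=\pr(0\le S_s\le2x)\ge\delta$.

Let $\eta$ be independent of the walk and distributed as $S_s$ conditioned on $[0,2x]$. Define
$$
\psi(y):=\big(1-\operatorname{dist}(y,[0,G])/G\big)^+,\qquad\Psi(n,y):=\psi(y)1\{y\le f(n)\}.
$$
As $f$ increases and $0\le\eta\le2x\le2G$,
\begin{equation}\label{gain}
1\{f(n)<y\le f(n+s)\}\le\Psi(n+s,y-\eta)-\Psi(n,y)+\frac{2x}{G}1\{-3G\le y\le4G\}.
\end{equation}
Among the first $N/8$ increments choose $\nu:=\lfloor N/8s\rfloor\ge1$ disjoint blocks of length $s$. Let $Z$ be the number of these blocks with sum in $[0,2x]$. By exchangeability, for $n\ge N/4$,
$$
\e\Psi(n+s,-S_n-\eta)=\e\Big[\frac{Z}{\nu\pi}\Psi(n+s,-S_{n+s})\Big].
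$$
Given the chosen blocks, the conditional mean of $\Psi(n+s,-S_{n+s})$ is at most $C\sqrt{m/N}$, by \eqref{esseen}. Also $\e|Z/(\nu\pi)-1|\le C\sqrt{s/N}$. Put $e_n:=\e\Psi(n,-S_n)\le C\sqrt{m/N}$. Taking $y=-S_n$ in \eqref{gain}, we obtain
$$
\pr\big(f(n)<-S_n\le f(n+s)\big)\le e_{n+s}-e_n+C\sqrt{ms}/N .
$$
Summation over $n$ proves \eqref{stripB}.

It remains to substitute these bounds into \eqref{beta}, whose first term is at most $Cm$. We use $Q_j(G)\le\min\{1,C\sqrt{m/j}\}$ and the inequality
$$
\sum_{j\ge1}j^{-3/2}\min\{Aj,A'\}\le4\sqrt{AA'},\qquad A,A'>0.
$$
If $\sigma=1$, the lemma follows from \eqref{stripA}. If $\sigma\ge2$, the terms $j<\sigma$ contribute at most $C\sqrt{m\sigma}\le Cm$. For $j\ge\sigma$, subadditivity and \eqref{stripB} give $\Sigma(j)\le Cj\sqrt{m/\sigma}$. Together with \eqref{stripA} this yields
$$
\Sigma(j)\le C\min\{j\sqrt{m/\sigma},\sqrt{N\sigma}\}+C\min\{j,\sqrt{Nm}\}.
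$$
In both minima $AA'=\sqrt{Nm}$. So these terms contribute at most $C\sqrt m\,(Nm)^{1/4}$.
\end{proof}

\subsection{Completion of the proof}
Take $\ell=C\sqrt{m}$ and $a(n)=\sqrt n$. Each of (b) and (c) implies $\theta_n\to0$, because $\theta_N\le C\theta_n$ for $N\le n\le2N$. Also $\Gamma_n\le2\theta_n$. We may assume $g\not\equiv0$.

Under (b), \eqref{rblock} and Lemma~\ref{L.strip} give, for large $N$,
$$
\sum_{N<n\le2N}\frac{r_n}{nW(n)}\le C\theta_{2N}^{3/2}+C\frac{\log N}{\sqrt N}.
$$
This is summable over dyadic $N$.

Under (c), the increments of $g^{k,y}$ over intervals of length $2j$ are at most $g(2j)$. Use Lemma~\ref{L.bad} for the terms $k\le n/2$ of $r_n$, and \eqref{wn} for the others. We get
$$
r_n\le CW(n)\Big(\theta_n^2+\sum_{j\le n}\frac{\theta_j^2}{\sqrt{jn}}\Big),
$$
so $\sum r_n/(nW(n))\le C\sum\theta_n^2/n<\infty$. In both cases Lemma~\ref{L.main} gives \eqref{SF}.
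\qed

\section{Proof of Theorem \ref{T2}}

\subsection{The random walk}
Let $i_0$ be large. For $i\ge i_0$ put
$$
\mu_i:=2^{4^i},\quad\eta_i:=\frac1{\log i},\quad\gamma_i:=\eta_i\sqrt{\mu_i/\mu_{i+1}},\quad N_i:=\lceil i^{4/3}\rceil\mu_{i+1}.
$$
Let $x_{i_0}:=1$ and $x_i:=100\mu_{i+1}^2\sum_{l<i}x_l$ for $i>i_0$. Let $Y^{(i)}$ be independent walks whose steps equal $\pm1$ with probabilities $(1\mp\gamma_i)/(2\mu_i)$, and $0$ otherwise. Set
$$
S_n:=\sum_ix_iY_n^{(i)}.
$$
Almost surely this sum has finitely many nonzero terms.

We check \eqref{spitzer}. Let $\mu_i^2\le n<\mu_{i+1}^2$. With probability tending to one, the walks $Y^{(l)}$, $l\ge i+2$, have not moved and $Y_n^{(i)}\ne0$. On this event $S_n$ has the sign of $Y_n^{(i+1)}$ if $Y_n^{(i+1)}\neq0$, and the sign of $Y_n^{(i)}$ otherwise. By \eqref{esseen} for the walk with steps $0,\pm1$, $\pr(Y_n^{(l)}=0)\le C\sqrt{\mu_l/n}$ with an absolute constant. Conditioning on the number of nonzero steps and comparing with fair signs in total variation, we get $|\e\operatorname{sgn}Y_n^{(l)}|\le C\gamma_l\sqrt{n/\mu_l}$. Therefore
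$$
|\e\operatorname{sgn}S_n|\le o(1)+C\gamma_{i+1}\sqrt{\mu_{i+1}}+C\gamma_i\sqrt{\mu_{i+1}/\mu_i}\to0 .
$$
So \eqref{spitzer} holds with $\rho=1/2$.

\subsection{The boundary}
Put $g=0$ before $N_{i_0}$. Fix $i$ and write
$$
N:=N_i,\quad\mu:=\mu_{i+1},\quad v:=x_i\gamma_i/\mu_i,\quad j:=2\lceil20\sqrt{N\mu}/\eta_i\rceil .
$$
Then $\mu\le j=o(N)$, $2N\le\mu^2$ and $vj\ge40x_i\sqrt{N/\mu_i}$. Consider the times $t_q:=N+8qj$, $q\ge0$, which do not exceed $2N-j$. Let $g$ equal $v(t_q+j)$ from $t_q$ until the next such time, and keep the last value until $N_{i+1}$.

For $t<N_{i+1}$ we have $g(t)\le x_{i+1}/100$. In particular $g(t)\le vj/100$ for $t<N$, so $g$ is increasing. Since $\pr(|X|\ge x_{i+1}/2)\ge1/\mu$, we have $m(g(t))\le\mu$ for $t<N_{i+1}$. Consequently,
$$
\sum_n\frac1n\Big(\frac{m(g(n))}{n}\Big)^p\le C+C\sum_ii^{-4p/3}<\infty\qquad\text{for }p>3/4.
$$
Thus \eqref{H} holds. By \eqref{repr} and \eqref{Kbounds}, it suffices to show that $\sum\Xi_n/n=\infty$.

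\subsection{A lower bound for $\Xi_n$}
Let $t_q\le n\le t_q+j/2$ with $q\ge1$. Put $Y:=Y^{(i+1)}$ and $Z_t:=\sum_{l\le i}x_lY_t^{(l)}$. Consider three independent events.
\begin{enumerate}
\item The walks $Y^{(l)}$, $l\ge i+2$, do not move up to time $2N$.
\item $|Z_t+vt|\le vj/10$ for all $t\le2N$.
\item $Y_n=0$, and the minimum points of $Y$ on the circle $\mathbb Z/n\mathbb Z$ lie in an arc of length $l\in[2j,4j]$ whose two ends are minimum points.
\end{enumerate}
The first event has probability at least $1/2$. So has the second, by Kolmogorov's inequality for $x_iY^{(i)}$ and the bound $2N\sum_{l<i}x_l\le vj/20$.

On the intersection of the three events, $S_n=Z_n\ge-g(n)$. We claim that $E_n$ does not occur there. If a cyclic shift does not start at a minimum point of $Y$, its partial sums go below $-x_{i+1}/2$, and hence below the boundary. If it starts at a minimum point, it reaches an end of the arc at some time $t\in[j,4j]\cup[n-4j,n-j]$. Its partial sum at this time is at most $-vt+3vj/10$. This is less than $-g(t)$, since $g(t)\le vj/100$ in the first interval and $g(t)=v(t_q-7j)$ in the second. The claim follows.

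The third event is a disjoint union over $l$ and the $n$ positions of the arc. Each part prescribes a nonnegative bridge of length $l$ and a positive excursion of length $n-l$. By the hitting time theorem \cite{HK}, $Y$ first hits $-1$ at time $t$ with probability $\pr(Y_t=-1)/t$. So the third event has probability
$$
n\,\frac{1-\gamma_{i+1}}{1+\gamma_{i+1}}\sum_{l=2j}^{4j}\frac{\pr(Y_{l+1}=-1)}{l+1}\cdot\frac{\pr(Y_{n-l-1}=-1)}{n-l-1}.
$$
Let $\mu\le t\le2N$. With probability at least $0.3$, the number of nonzero steps of $Y$ up to time $t$ is odd and at most $10t/\mu$. Since $\gamma_{i+1}^2N/\mu\to0$, Stirling's formula gives $\pr(Y_t=-1)\ge c_0\sqrt{\mu/t}$. Therefore
$$
\Xi_n\ge\frac{c_0\mu}{\sqrt{jN}}\ge c_0\sqrt{\eta_i}\Big(\frac\mu N\Big)^{3/4}\ge\frac{c_0}{i\sqrt{\log i}} .
$$
This holds for a proportion of $n\in[N_i,2N_i]$ which is bounded away from zero. Hence $\sum\Xi_n/n=\infty$.
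\qed

\section{Proof of Theorem \ref{T3}}

\subsection{First-order estimates and proof of Proposition \ref{P}}
The local limit theorems of Gnedenko and Stone \cite[Section 8.4]{BGT} give $Q_n(x)\le C(1+x)/c(n)$. They also give
\begin{equation}\label{llt}
\pr(S_n\in J)=\frac{(f_0+o(1))|J|+O(1)}{c(n)},
\end{equation}
uniformly over intervals $J$ contained in a given neighbourhood of zero of length $o(c(n))$. So \eqref{H} holds with $\ell(x)=C(1+x)$ and $a=c$.

By telescoping, $\Sigma(k)\le C(N+kG)/c(N)$. Hence \eqref{beta} and \eqref{rblock} become
\begin{gather}
\beta(N,G)\le C\frac{1+G}{c(N)}\sum_{k\le N}Q_k(G)+C\frac{N\log2N}{c(N)},\label{betast}\\
\sum_{N<n\le2N}r_n\le CNW(N)\Big(\theta_{2N}\Gamma_{2N}+\frac{\log2N}{c(N)}\Big).\label{rst}
\end{gather}
By Lemma~\ref{L.main},
$$
-C-C\sum_{k\le n}\theta_k\Gamma_k/k\le K_n\le o(1),
$$
and \eqref{SF} holds if this series converges. If $\Theta_1(\infty)=\infty$, then $K_n=o(\Theta_1(n))$, while $\Lambda(n)\sim f_0\Theta_1(n)$ by \eqref{llt}. If $\alpha\le1$ and $0<\alpha'<\alpha$, then $\min\{1,y\}\le y^{\alpha'}$ gives $\Gamma_n\le C\theta_n^{\alpha'}$. This proves Proposition~\ref{P}.

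\subsection{The second-order term}
From now on $\alpha>1$. Then $\sum_{j\le k}1/c(j)\le Ck/c(k)$ and $\Gamma_n\le C\theta_n$. Truncation at level $c(n)$ gives $\e|S_n|\le Cc(n)$. Put
$$
\phi_n:=\sum_{k+j=n}\frac{\Phi(k,j)}{k}.
$$
By symmetry, $D(n)=\sum_{k\le n}\phi_k/k$.

\begin{lemma}\label{L.second}
We have $D(n)\le C+C\Theta_2(n)$. For every $p\in(0,1+\alpha)$,
$$
\sum_{k\le n}\Big|(s_k-r_k)I_k+\frac{\phi_k}{k}\Big|\le C+C\Theta_p(n).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: notation.} Fix a small $\eps\in(0,1/20)$. For large $N$ put
$$
\vartheta=\vartheta_N:=\sup_k\theta_k\min\{k/N,N/k\}^\eps .
$$
Then $\vartheta\to0$ and $\vartheta\ge c_0N^{-\eps}$. From $\vartheta_{2^i}^p\le C\sum_l\theta_{2^l}^p2^{-\eps p|i-l|}$ we get, for $p>0$,
\begin{equation}\label{dyadic}
\sum_{2^i\le n}\vartheta_{2^i}^p\le C+C\Theta_p(n).
\end{equation}
We write $x\lesssim y$ if $x\le C\vartheta^{-C_0\eps}y$, where $C_0$ does not depend on $\eps$. In particular $\log(1/\vartheta)\lesssim1$.

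Put $W_*:=W(2N)$. Let $G$ be a constant multiple of $\vartheta c(N)$ with $G\ge1+g(2N)$. Put $q_j:=G/c(j)$, so that $B_j(G)\le Cq_j$. Let $L$ be the least integer with $q_L\le\kappa$, where the small constant $\kappa$ is chosen in Step 4. Potter's bounds, $\alpha\le2$ and $\vartheta\ge c_0N^{-\eps}$ give
\begin{equation}\label{L}
\vartheta^{\alpha+\eps}\le\frac LN\le\vartheta^{\alpha-\eps},\qquad\frac{\log N}{c(L)}\le\vartheta^4,\qquad Hq_H^2\lesssim L\quad(L\le H\le4N).
\end{equation}
In particular $N\vartheta^2\lesssim L$. We call a quantity \emph{negligible} if it is $\lesssim W_*\vartheta L$.

We shall also use, for $j\le4N$, the bound
\begin{equation}\label{tele}
\sum_{k\le2N}\frac{1+g(k+j)-g(k-j)}{c(k)}\le Cj\vartheta\Big(\frac Nj\Big)^\eps+\frac{CN}{c(N)} .
\end{equation}
Indeed, the increments of $g$ contribute at most $Cj\theta_{2j}$ for $k\le j$. By telescoping, they contribute at most $Cj\theta_{3H}$ on each block $H<k\le2H$ with $H\ge j$. For $j\ge L$ the right-hand side of \eqref{tele} is $\lesssim j\vartheta$.

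\emph{Step 2: the measure $M$.} Write $M_k=\sum_iw_i*B_{k-i}$ and let $J\subset(0,\infty)$ be an interval. By \eqref{wn}, the terms $i>k/2$ give $J$ mass at most $CW_*\theta_k(1+|J|)/c(k)$. Hence
\begin{equation}\label{Mup}
M_k(J)\le CW_*(1+|J|)/c(k),\qquad k\le2N.
\end{equation}
Let $L\le k\le2N$ and $i_1:=\lfloor N\vartheta^{12}\rfloor$. For $i_1\le i\le2N$ we have $\theta_i\lesssim\vartheta$, so $W_*-W(i_1)\lesssim W_*\vartheta$. Thus the terms $i>i_1$ contribute $\lesssim W_*\vartheta(1+|J|)/c(k)$ to $M_k(J)$. For $i\le i_1$ and $0\le y\le g(i)$,
$$
|B_{k-i}(J-y)-B_k(J)|\le3Q_{k-i}(y)+2\e Q_{k-i}(|S_i|)\le C\frac{c(i_1)}{c(L)}\le C\vartheta^4 .
$$
Therefore
\begin{equation}\label{Mapprox}
|M_k(J)-W_*B_k(J)|\lesssim W_*\big(\vartheta|J|/c(k)+\vartheta^4\big),\qquad L\le k\le2N.
\end{equation}
We shall apply this to monotone integrands. The integral of a monotone $\varphi$ over an interval against a signed measure is at most $C\sup|\varphi|$ times the supremum of the absolute mass of subintervals.

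\emph{Step 3: the term $s_n$.} For $k+j=n$ put $\varphi(y):=B_j(g(n)-y)-B_j(g(j))$ and
$$
\tilde s_n:=\sum_{k+j=n}\frac1k\int_{(0,g(k)]}B_k(dy)\varphi(y).
$$
We claim that $\sum_{N<n\le2N}|s_n-W_*\tilde s_n|$ is negligible. Both $|w_k|$ and $W_*\Delta_k/k$ are at most $CW_*\theta_k/k$.

The terms with $j<L$ contribute at most $CW_*\vartheta L$, since $|\varphi|\le1$. For $k<L$ we use $|\varphi|\le C(1+g(k)+g(n)-g(n-k))/c(N)$. These terms contribute at most
$$
CW_*\sum_{k<L}\Big(N\theta_k^2\frac{c(k)}{kc(N)}+\theta_k\vartheta\Big)\lesssim W_*(N\vartheta^3+L\vartheta^2).
$$
For $k,j\ge L$ we have $|\varphi|\le Cq_j$. By \eqref{wM} and \eqref{Mapprox}, the difference of the corresponding terms is $\lesssim q_j(r_k+W_*\vartheta^2)/k$. Now $\sum_{j\le2N}q_j\le CN\vartheta$, and $\sum_{L\le k\le2N}(r_k+W_*\vartheta^2)/k\lesssim W_*\vartheta^2$ by \eqref{rst} and \eqref{L}. The claim follows.

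\emph{Step 4: the term $r_n$.} Define
$$
r_n':=\sum_{k+j=n}\frac1j\int_{x>g(k)}M_k(dx)B_j(g(n)-x).
$$
Let $\tilde r_n$ be the same expression with $B_k$ in place of $M_k$. Let $R(H)$ be the sum of the terms of \eqref{last} with $n\le2N$ and $j\le H$. Let $R'(H)$ be the corresponding sum for $r_n'$.

The paths counted in $R(L)$ end in $(g(n-L),g(n)]$ and are counted by $M_n$. So $R(L)$ is negligible, by \eqref{Mup} and \eqref{tele}. The same two bounds, with $B_j(G)\le\min\{1,Cq_j\}$, show that $R'(L)$ is negligible and that
\begin{equation}\label{Rprime}
R'(H)\lesssim W_*\vartheta Hq_H,\qquad L\le H\le4N.
\end{equation}
Apply \eqref{mark} to $f=g^{k,x}$. For $k+j=n\le2N$ it gives
\begin{equation}\label{two}
-b_j(g^{k,x})\le jv_j(k,x)-B_j(g(n)-x)\le\sum_{0<l<j}v_l(k,x)B_{j-l}(G).
\end{equation}
Let $H=2^iL\le2N$. Divide \eqref{two} by $j$, integrate against $M_k(dx)$ over $x>g(k)$, and sum over $k$ and $H<j\le2H$.

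The right-hand side gives at most $Cq_HR(2H)$. The sum of $Cq_H$ over these values of $H$ is at most $C\kappa$, and we choose $\kappa$ to make it at most $1/2$. Then $R(2H)\le R(L)+R'(2H)+R(2H)/2$. Hence $R$ also satisfies \eqref{Rprime}, and the right-hand side of \eqref{two} contributes $\lesssim W_*\vartheta Hq_H^2$.

The left-hand side of \eqref{two} vanishes unless $x\le g(k+2H)$. By \eqref{Mup}, \eqref{tele}, \eqref{betast} and \eqref{L}, its contribution in absolute value is $\lesssim W_*\vartheta\beta(H,G)\lesssim W_*\vartheta Hq_H^2$.

There are $\lesssim1$ values of $H$. So \eqref{L} shows that $\sum_{n\le2N}|r_n-r_n'|$ is negligible.

Next we compare $r_n'$ with $W_*\tilde r_n$ for $N<n\le2N$. In both, the terms with $j\le L$ are negligible, as for $R'(L)$. The terms with $k<L$ contribute at most $CW_*L\vartheta$, because $|M_k|\le W_*$. By \eqref{Mapprox} and \eqref{tele}, the remaining differences add up to
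$$
\lesssim W_*\sum_{L<j\le2N}\frac{q_j}{j}\big(\vartheta^2j+N\vartheta^4\big)\lesssim W_*N\vartheta^3 .
$$
Thus $\sum_{N<n\le2N}|r_n-W_*\tilde r_n|$ is negligible.

\emph{Step 5: conclusion.} Let $\iota,\iota',\iota''$ be the indicators of $\{\xi\le g(k)\}$, $\{\xi'\le g(j)\}$ and $\{\xi+\xi'\le g(n)\}$. Interchanging $k$ and $j$ in $\tilde r_n$, we get
$$
\tilde s_n-\tilde r_n=\sum_{k+j=n}\frac1k\e\big[\iota\iota''-\iota\iota'-(1-\iota')\iota'';\ \xi>0,\ \xi'>0\big].
$$
The integrand equals $-\iota\iota'(1-\iota'')-(1-\iota)(1-\iota')\iota''$. Since $g$ is nonnegative and increasing, it vanishes unless $\xi,\xi'>0$. Hence $\tilde s_n-\tilde r_n=-\phi_n$, and Steps 3 and 4 give
\begin{equation}\label{block}
\sum_{N<n\le2N}|s_n-r_n+W_*\phi_n|\lesssim NW_*\vartheta^{1+\alpha}.
\end{equation}
Put $d:=g(k)+g(j)-g(n)$. Then $\Phi(k,j)\le Q_k(|d|)Q_j(|d|)$. For $j\le k$ we have $(1+|d|)^2\le2(1+g(j))^2+2G(g(n)-g(n-j))$. Consequently,
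\begin{equation}\label{phi}
\sum_{N<n\le2N}\frac{\phi_n}{n}\le C\sum_{j\le N}\Big(\frac{\theta_j^2c(j)}{jc(N)}+\frac{G^2}{Nc(N)c(j)}\Big)\le C\vartheta^2 .
\end{equation}
With \eqref{dyadic} this proves the first claim.

Let $N<n\le2N$. By \eqref{wn} and Potter's bounds, $W_*-W(n)\le CW_*\vartheta$ and
$$
|\W(e^{-s/n})-W(n)|\le\sum_{k\le n}|w_k|\frac{sk}{n}+\sum_{k>n}|w_k|e^{-sk/n}\le CW_*\vartheta(s+s^{-2\eps}).
$$
So \eqref{In} gives $|nW_*I_n-1|\le C\vartheta$. Combining this with \eqref{block} and \eqref{phi}, we obtain
$$
\sum_{N<n\le2N}|(s_n-r_n)I_n+\phi_n/n|\le C\vartheta_N^{1+\alpha-C_0\eps}.
$$
It remains to take $\eps$ small and apply \eqref{dyadic}.
\end{proof}

\subsection{Completion of the proof}
Part (ii) follows from \eqref{repr} and Lemma~\ref{L.second}. If $\Theta_2(\infty)<\infty$, then $D(\infty)<\infty$, and (ii) with $p=2$ gives \eqref{SF}.

Let $\Theta_2(\infty)=\infty$. Taking $p\in(2,1+\alpha)$ in Lemma~\ref{L.second}, we get $K_n=-D(n)+o(\Theta_2(n))$. So (iii) and the necessity in (i) will follow from the bound $D(n)\ge c_0\Theta_2(n)$ for large $n$.

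Fix $\lambda\in(2^{-\alpha},1/2)$, put $g(t):=g(\lceil t\rceil)$ for real $t$, and let $d_n:=(2g(\lambda n)-g(n))^+$. If $k+j=n$ and $k,j\ge\lambda n$, then
$$
\Phi(k,j)\ge\pr\big(g(k)-d_n/2<\xi\le g(k)\big)\,\pr\big(g(j)-d_n/2<\xi'\le g(j)\big).
$$
By \eqref{llt}, $\phi_n\ge(c_0d_n^2-C)/c^2(n)$. Let $\|y\|^2:=\sum_{k\le n}y_k^2/(kc^2(k))$. Then $\|g\|^2=\Theta_2(n)$. Comparison with an integral and regular variation of $c$ give $\|g(\lambda\,\cdot)\|\ge(\lambda^{1/\alpha}-o(1))\|g\|$. By Minkowski's inequality,
$$
\|d\|\ge(2\lambda^{1/\alpha}-1-o(1))\|g\|.
$$
Since $2\lambda^{1/\alpha}>1$, the required bound follows.
\qed

\subsection{Proof of Corollary \ref{C}}
Theorem~\ref{T3}(ii) applies with $p=5/2$. The Berry--Esseen inequality and \eqref{identity} give $\pr(T_0>n)\sim Cn^{-1/2}$. The same inequality gives
$$
\Delta_k=\frac{b}{\sqrt{2\pi\log k}}+O(\log^{-3/2}k).
$$
So $\Lambda(n)-b\sqrt{(2/\pi)\log n}$ converges.

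Let $j\le k$ and $d=g(k)+g(j)-g(k+j)$. Then $0\le d\le g(j)$, and $\Phi(k,j)$ is the probability of a right triangle with legs $d$. Replacing $\xi$ and $\xi'$ in turn by normal variables, we get
$$
\Phi(k,j)=\frac{d^2}{4\pi\sqrt{kj}}+O\Big(\frac{1+g(j)}{\sqrt{kj}}+\frac{g^2(j)}{\sqrt{kj}\,\log2j}\Big).
$$
The remainder is summable against $1/(kj)$. Finally,
$$
\sum_{k+j=n}\frac{d^2}{(kj)^{3/2}}=\frac{b^2}{n\log n}\Big(\int_0^1\frac{(\sqrt u+\sqrt{1-u}-1)^2}{(u(1-u))^{3/2}}\,du+O\Big(\frac1{\log n}\Big)\Big).
$$
The substitution $u=\sin^2t$ shows that the integral equals $8(1-\log2)$. Hence $D(n)-\pi^{-1}(1-\log2)b^2\log\log n$ converges.
\qed

\begin{thebibliography}{99}
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{DSW18} D. Denisov, A. Sakhanenko and V. Wachtel, First-passage times for random walks with nonidentically distributed increments, \emph{Ann. Probab.} 46 (2018), 3313--3350.
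\bibitem{DSW19} D. Denisov, A. Sakhanenko and V. Wachtel, First-passage times over moving boundaries for asymptotically stable walks, \emph{Theory Probab. Appl.} 63 (2019), 613--633.
\bibitem{DW} D. Denisov and V. Wachtel, Exact asymptotics for the instant of crossing a curve boundary by an asymptotically stable random walk, arXiv:1403.5918; \emph{Theory Probab. Appl.} 60 (2016), 481--500.
\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{GN} P. E. Greenwood and A. A. Novikov, One-sided boundary crossing for processes with independent increments, \emph{Theory Probab. Appl.} 31 (1987), 221--232.
\bibitem{HK} R. van der Hofstad and M. Keane, An elementary proof of the hitting time theorem, \emph{Amer. Math. Monthly} 115 (2008), 753--756.
\bibitem{L} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.
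\bibitem{MP} A. A. Mogulskii and E. A. Pecherskii, On the time of first entry into a domain with curvilinear boundary, \emph{Siberian Math. J.} 19 (1978).
\bibitem{N} A. A. Novikov, On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary, \emph{Math. USSR-Sb.} 38 (1981), 495--505.
\bibitem{P} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{U} K. Uchiyama, Brownian first exit from and sojourn over one sided moving boundary and application, \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 75--116.
\bibitem{VW} V. A. Vatutin and V. Wachtel, Local probabilities for random walks conditioned to stay positive, \emph{Probab. Theory Related Fields} 143 (2009), 177--217.
\end{thebibliography}
\end{document}
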